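\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\zmod}[1]{\Z/{#1}\Z}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\End}{End}
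\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[The kernel of a rational Eisenstein prime]{A counting proof of Yoo's theorem on the kernel of a rational Eisenstein prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F80 (Primary); 11G18 (Secondary)}

\begin{abstract}
Fix a prime $\ell\geq 5$ and a level $N$ which is prime to $\ell$ and not squarefree. Yoo gave a formula for the dimension of the kernel $J_0(N)[\fm]$ of a rational Eisenstein prime $\fm$ above $\ell$. He proved it outside one family of cases, where he left it as a conjecture. We give a short proof which covers that family as well. It is a counting argument that takes place entirely at level $N$, and it determines the $\ell$-primary part of the kernel of the whole Eisenstein ideal.
\end{abstract}
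\maketitle

\section{Introduction}
For an integer $N\geq 1$, write $J_0(N)$ for the Jacobian of the modular curve $X_0(N)$ over $\Q$, and $\T(N)\subset\End(J_0(N))$ for the ring generated by all the Hecke operators. The {\sf kernel} of an ideal $\fa\subset\T(N)$ is the group $J_0(N)[\fa]$ of points of $J_0(N)(\ov\Q)$ killed by $\fa$. It is a module for $G_\Q:=\Gal(\ov\Q/\Q)$. A {\sf rational Eisenstein prime} is a maximal ideal of $\T(N)$ containing
\[
\cI_0(N):=(T_p-p-1 : p \text{ prime},\ p\nmid N).
\]

Let $\fm$ be a maximal ideal of residue characteristic $\ell\nmid 2N$. When its Galois representation is irreducible, $J_0(N)[\fm]$ has dimension $2$ over $\T(N)/\fm$ \cite[Th.~5.2]{R90}. Mazur showed that the dimension is also $2$ for Eisenstein primes of prime level \cite{M77}. At composite level it can be larger. For squarefree $N$ this has been studied by Ribet and Yoo (see \cite{Yoo16} and \cite[\S1]{Yoo19}) and by Wake and Wang-Erickson \cite{WWE21}. Eisenstein Hecke algebras with the square of a prime in the level are the subject of the recent papers \cite{LW25,LMP26,LPW26}.
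\medskip

Our subject is the formula of Yoo \cite{Yoo17} for non-squarefree $N$, which grew out of a question of Lecouturier. We keep Yoo's notation. Throughout, $\ell\geq5$ is a prime and
\[
N=\prod_{i=1}^s p_i\prod_{j=1}^t q_j\prod_{k=1}^u r_k^{e(k)},\qquad e(k)\geq 2,\quad u\geq 1,
\]
where the $p_i,q_j,r_k$ are distinct primes different from $\ell$, and $q_j\equiv-1\pmod\ell$ for all $j$. Let $s_0$ be the number of $p_i$ congruent to $1$ modulo $\ell$, and let $u_0$ (resp.\ $u_1$) be the number of $r_k$ congruent to $1$ (resp.\ $\pm1$) modulo $\ell$. Put
\[
\fm:=\fm_\ell(s,t,u):=(\ell,\ T_{p_i}-1,\ T_{q_j}+1,\ T_{r_k},\ \cI_0(N) : \text{all } i,j,k).
\]

\begin{theorem}\label{thm:main}
The ideal $\fm$ is maximal if and only if $s_0+t+u_1\geq1$, and in that case
\[
\dim_{\F_\ell} J_0(N)[\fm]=1+s_0+t+u_1.
\]
\end{theorem}

The maximality criterion is due to Yoo. The dimension formula is his main theorem \cite[Th.~1.3]{Yoo17} when $s_0\neq s$, or $u_0\neq u$, or $t=0$. He reduced the other cases to the following special case, which is \cite[Conj.~1.4]{Yoo17}. We know of no earlier proof of it, and of no other proof of his theorem.

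\begin{corollary}\label{cor:conj}
If $q$ and $r$ are primes with $r\equiv-q\equiv1\pmod\ell$, then the kernel of the ideal $(\ell,T_q+1,T_r,\cI_0(qr^2))$ in $J_0(qr^2)$ has dimension $3$.
\end{corollary}

The problem becomes easier if one does not reduce modulo $\ell$ until the end. For a prime $p$, set
\[
\e(p):=\begin{cases}
1&\text{if $p$ is one of the $p_i$},\\
p&\text{if $p$ is one of the $q_j$},\\
0&\text{if $p$ is one of the $r_k$},\\
p+1&\text{if } p\nmid N,
\end{cases}
\qquad\text{and let}\qquad
\cI:=(T_p-\e(p): p\text{ prime}).
\]
Thus $\fm=(\ell,\cI)$. For $p\mid N$, let $n_p$ be the largest power of $\ell$ dividing $p-1$ if $p$ is one of the $p_i$, and the largest power of $\ell$ dividing $p^2-1$ otherwise. Let $n:=\prod_{p\mid N}n_p$.

\begin{theorem}\label{thm:ideal}
We have $(\T(N)/\cI)\otimes\Z_\ell\simeq\zmod n$. The $\ell$-primary part $W$ of $J_0(N)[\cI]$ is isomorphic, as a group, to
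\[
\zmod n\ \oplus\ \bigoplus_{p\mid N}\zmod{n_p}.
\]
\end{theorem}

Here is the argument. Write $(\T(N)/\cI)\otimes\Z_\ell=\zmod m$, and let $W^-$ be the part of $W$ on which complex conjugation acts by $-1$. The action of inertia at the primes dividing $N$ embeds $W^-$ in $\bigoplus\zmod{n_p}$ (Proposition~\ref{prop:embedding}). The Hecke ring acts faithfully on the minus part of the homology, which forces $m\leq\#W^-$ (Lemma~\ref{lem:fitting}). An explicit Eisenstein series is cuspidal modulo $n$, so $n\leq m$ (Lemma~\ref{lem:eisenstein}). Hence
\[
n\leq m\leq\#W^-\leq n,
\]
and the embedding is onto.
\medskip

The embedding is a version, with $\ell$-power coefficients, of the upper bound in \cite[\S3]{Yoo17}. It uses the same ideas, which go back to Mazur \cite{M77}, Schoof \cite{Sch05}, Brumer--Kramer \cite{BK14}, and Ribet and Yoo. Like Yoo, we rely here on Vatsal's theorem on the Shimura subgroup \cite{Va05}. All our other inputs are classical, and we do not need to compute extensions of group schemes.

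The main simplification is in the lower bound. Yoo constructs a two-dimensional submodule for each prime $p$ with $n_p>1$. He finds these case by case at other levels, and moves them to level $N$ by degeneracy maps. That requires the orders of certain cuspidal divisors and their behavior under degeneracy maps \cite{Yoo19}, multiplicity one theorems at level $pq$ \cite{Yoo16}, Ribet's form of Ihara's lemma, and Mazur's theorem on generators of the Eisenstein ideal. Lemmas~\ref{lem:fitting} and~\ref{lem:eisenstein} replace all of this.

\begin{remark}
Bounding a Galois module from below by an Eisenstein congruence, through the Fitting ideal of a faithful Hecke module, is a device from the proofs of the Iwasawa main conjecture \cite{MW84,Wi90}. The closest analogue of our argument that we know is in Ohta's work on Sharifi's conjecture \cite{Oh20}, where the absence of $\mu$-type subgroups in $J_1(N)$ plays the role of Lemma~\ref{lem:nomu}. The Eisenstein series of Lemma~\ref{lem:eisenstein} and the equality $m=n$ appear in \cite{Yoo19}. We prove the easy inequality $n\leq m$ directly, and the other one comes out of the count.
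\end{remark}

Section~\ref{sec:background} states the results that we quote. Section~\ref{sec:structure} establishes the three inequalities, and Section~\ref{sec:proofs} combines them.

\section{Background}\label{sec:background}
Write $X:=X_0(N)$ and $J:=J_0(N)$, and let $\chi:G_\Q\to\Z_\ell^\times$ be the $\ell$-adic cyclotomic character. For each prime $p$ choose a place of $\ov\Q$ above $p$, with inertia group $I_p$ and an arithmetic Frobenius element $\Frob_p$. Both on $J$ and on differentials, $T_p=\beta_*\alpha^*$, where $\alpha,\beta:X_0(Np)\to X$ are induced by $z\mapsto z$ and $z\mapsto pz$.
\medskip

We first recall the integral theory of modular forms; see \cite{DR73} or \cite[\S\S8, 9, 12]{DI95}. The curve $X$ has a smooth proper model over $\Z_{(\ell)}$, in which the cusps form a finite \'etale divisor $C$. For a $\Z_{(\ell)}$-algebra $R$, the module $S(R):=H^0(X_R,\Omega^1)$ equals $S(\Z_{(\ell)})\otimes R$ and carries an action of $\T(N)$. By the $q$-expansion principle, $\omega\in S(R)$ is determined by its expansion $\sum_{k\geq1}a_k(\omega)q^k\,dq/q$ at $\infty$. We have
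\begin{equation}\label{eq:hecke}
a_k(T_p\omega)=a_{pk}(\omega)+p\,a_{k/p}(\omega),
\end{equation}
where the last term is omitted if $p\mid N$ or $p\nmid k$. The $q$-expansion principle also says that if $f$ is a modular form of weight $2$ on $\Gamma_0(N)$ with Fourier coefficients in $\Z_{(\ell)}$, then $f\,dq/q$ is a section of $\Omega^1(C)$ over $X_{\Z_{(\ell)}}$.

Since $J$ has good reduction at the odd prime $\ell$, reduction modulo $\ell$ is injective on the torsion subgroup of $J(\Q)$ \cite[Appendix]{Ka81}.
\medskip

Next we recall two relations on $J[\ell^\infty]$. For $p\nmid N\ell$ this module is unramified at $p$, and the Eichler--Shimura relation reads
\begin{equation}\label{eq:ES}
\Frob_p+p\Frob_p^{-1}=T_p.
\end{equation}
If $p$ divides $N$ exactly once, then
\begin{equation}\label{eq:steinberg}
(\Frob_p-pT_p)(\tau-1)=0\qquad\text{for all }\tau\in I_p.
\end{equation}
Indeed, this can be checked on the Tate module tensored with $\ov\Q_\ell$. The $p$-old part is unramified at $p$. The $p$-new part is a sum of two-dimensional representations. On each of them $T_p=\pm1$, and the decomposition group acts by $\mat{\lambda\chi}{*}{0}{\lambda}$ with $\lambda$ unramified and $\lambda(\Frob_p)=T_p$ \cite[Th.~3.1(e)]{DDT}.
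\medskip

Finally, we quote two arithmetic results. The {\sf Shimura subgroup} $\Sigma(N)$ is the kernel of the pullback map $J_0(N)\to J_1(N)$. For $p\mid N$, the operator $T_p$ acts on it as multiplication by $p$ \cite{LO91}.

\begin{theorem}[{Vatsal \cite[Th.~1.1]{Va05}}]\label{thm:vatsal}
For a prime $\ell\nmid 2N$, every $G_\Q$-submodule of $J_0(N)(\ov\Q)$ isomorphic to $\mu_\ell$ lies in $\Sigma(N)$.
\end{theorem}

\begin{theorem}[Herbrand]\label{thm:herbrand}
Let $F:=\Q(\mu_\ell)$, and let $h:G_F\to\zmod\ell$ be a continuous, everywhere unramified homomorphism. If $h(\s\tau\s^{-1})=\chi(\s)^{-1}h(\tau)$ for all $\s\in G_\Q$ and $\tau\in G_F$, then $h=0$.
\end{theorem}

By class field theory, this says that the $\chi^{-1}$-eigenspace of $\mathrm{Cl}(F)\otimes\F_\ell$ is zero. It is the case of \cite[Th.~6.17]{Wa97} corresponding to the Bernoulli number $B_2=1/6$.

\section{The structure of \texorpdfstring{$J_0(N)[\cI]$}{J0(N)[I]}}\label{sec:structure}
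Put $\T:=\T(N)\otimes\Z_\ell$ and $W:=J[\ell^\infty][\cI]$. For $p\nmid N$, the Weil bound shows that $p+1$ is not an eigenvalue of $T_p$. By the Cayley--Hamilton theorem, $\cI$ therefore contains a non-zero integer, and $W$ is finite. Every Hecke operator is congruent to an integer modulo $\cI$, so
\[
\T/\cI\T=\zmod m
\]
for some power $m$ of $\ell$, possibly $1$.

Fix $\ov\Q\subset\C$ and let $\iota\in G_\Q$ be complex conjugation. A superscript $\pm$ denotes the subgroup on which $\iota=\pm1$. As $\ell$ is odd, $W=W^+\oplus W^-$.

\subsection{The Shimura subgroup}
Vatsal's theorem enters only through the following lemma.

\begin{lemma}\label{lem:nomu}
If $w\in W$ and $\s w=\chi(\s)w$ for all $\s\in G_\Q$, then $w=0$.
\end{lemma}
\begin{proof}
Otherwise, after passing to a multiple, we may suppose that $w$ has order $\ell$. Then $w\in\Sigma(N)$ by Theorem~\ref{thm:vatsal}, so $T_{r_1}w=r_1w\neq0$. But $T_{r_1}\in\cI$.
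\end{proof}

\subsection{Mazur's argument}
We show that $W$ is triangular and that $W^+$ is cyclic. The second proof is Mazur's \cite[Ch.~II, \S14]{M77}.

\begin{lemma}\label{lem:triangular}
The group $G_\Q$ acts trivially on $W^+$, and through $\chi$ on $W/W^+$.
\end{lemma}
\begin{proof}
By \eqref{eq:ES} and the Chebotarev density theorem, every $\s\in G_\Q$ satisfies $\s+\chi(\s)\s^{-1}=1+\chi(\s)$ on $W$. For $\s\iota$ this identity reads $\s\iota-\chi(\s)\iota\s^{-1}=1-\chi(\s)$. Multiply the first identity on the left by $\iota$ and add the second:
\[
\iota\s+\s\iota=(1+\iota)-\chi(\s)(1-\iota).
\]
On $W^+$ this says that $(1+\iota)(\s-1)=0$, and on $W^-$ that $(1-\iota)(\s-\chi(\s))=0$. Thus
\begin{equation}\label{eq:swap}
(\s-1)W^+\subset W^-\qquad\text{and}\qquad(\s-\chi(\s))W^-\subset W^+.
\end{equation}
Let $x\in W^+$ and $\tau\in G_\Q$, and put $w:=(\tau-1)x\in W^-$. For every $\s$, the point $\s w=(\s\tau-1)x-(\s-1)x$ lies in $W^-$, so $\s w-\chi(\s)w\in W^+\cap W^-=0$. By Lemma~\ref{lem:nomu}, $w=0$. This is the first assertion, and the second now follows from \eqref{eq:swap}.
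\end{proof}

\begin{lemma}\label{lem:cyclic}
The group $W^+$ is cyclic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:triangular} the points of $W^+$ are rational, so $W^+[\ell]$ injects into $J(\F_\ell)[\ell]$. Compose this with the injective homomorphism \cite[\S11, Prop.~10]{Se58}
\[
J(\F_\ell)[\ell]\longrightarrow S(\F_\ell),\qquad [D]\longmapsto df/f,\quad\text{where }\operatorname{div}(f)=\ell D.
\]
The composite commutes with $T_p$ for $p\neq\ell$, because $f\mapsto df/f$ respects pullbacks and turns norms into traces. Moreover $df/f$ is fixed by the Cartier operator. This means that $a_{\ell k}(df/f)=a_k(df/f)$ for all $k$, so $T_\ell$ acts on $df/f$ by $1\equiv\e(\ell)$. Hence $W^+[\ell]$ embeds in $S(\F_\ell)[\cI]$. By \eqref{eq:hecke}, an element of the latter space is determined by its coefficient $a_1$. So $\#W^+[\ell]\leq\ell$.
\end{proof}

\subsection{Ramification of \texorpdfstring{$W$}{W}}
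Let $p\mid N$. Since $\chi$ is trivial on $I_p$, Lemma~\ref{lem:triangular} shows that $\tau\mapsto\tau-1$ is a homomorphism from $I_p$ to the finite $\ell$-group $\Hom(W/W^+,W^+)$. It factors through the maximal pro-$\ell$ quotient $\Z_\ell(1)$ of $I_p$. Choose $\tau_p\in I_p$ mapping to a topological generator of this quotient.

\begin{proposition}\label{prop:embedding}
The map $w\mapsto((\tau_p-1)w)_{p\mid N}$ is an injection
\[
W^-\hookrightarrow\bigoplus_{p\mid N}W^+[n_p].
\]
\end{proposition}
\begin{proof}
Let $w\in W^-$ and $\s,\tau\in G_\Q$, and suppose that $(\tau-1)w\in W^+$. Since $\s^{-1}w\in\chi(\s)^{-1}w+W^+$ and $G_\Q$ fixes $W^+$ pointwise,
\begin{equation}\label{eq:conj}
(\s\tau\s^{-1}-1)w=\s(\tau-1)\s^{-1}w=\chi(\s)^{-1}(\tau-1)w.
\end{equation}

We first check that $n_p$ kills $x:=(\tau_p-1)w\in W^+$. Conjugation by $\Frob_p$ acts on $\Z_\ell(1)$ as multiplication by $p$. So \eqref{eq:conj} gives $px=p^{-1}x$, that is, $(p^2-1)x=0$. If $p$ is one of the $p_i$, then $\Frob_p$ and $T_p$ both fix $x$, and \eqref{eq:steinberg} gives $(p-1)x=0$.

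For injectivity it is enough to consider an element $w$ of the kernel with $\ell w=0$. Let $F=\Q(\mu_\ell)$. By Lemmas~\ref{lem:triangular} and~\ref{lem:cyclic},
\[
h:G_F\longrightarrow W^+[\ell]\hookrightarrow\zmod\ell,\qquad h(\tau):=(\tau-1)w,
\]
is a homomorphism, and $h(\s\tau\s^{-1})=\chi(\s)^{-1}h(\tau)$ by \eqref{eq:conj}. It vanishes on $I_p$ for $p\mid N$ by the choice of $w$, and for $p\nmid N\ell$ by good reduction. If $\tau\in I_\ell\cap G_F$, then $\tau w-w$ is a rational torsion point which reduces to zero modulo $\ell$, so it is zero. As $\ker h$ is normal in $G_\Q$, it follows that $h$ is unramified everywhere. By Theorem~\ref{thm:herbrand}, $h=0$.

Thus $w$ is defined over the abelian field $F$. For every $\s\in G_\Q$ we get $\iota\s w=\s\iota w=-\s w$, so $\s w-\chi(\s)w\in W^+\cap W^-=0$. By Lemma~\ref{lem:nomu}, $w=0$.
\end{proof}

\subsection{The order of \texorpdfstring{$W$}{W}}
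The next two lemmas supply the lower bound.

\begin{lemma}\label{lem:fitting}
The orders of $W^+$ and $W^-$ are divisible by $m$.
\end{lemma}
\begin{proof}
Let $H:=H_1(J(\C),\Z)$. On the complex vector space $H\otimes\R=\operatorname{Lie}J(\C)$, the ring $\T(N)$ acts faithfully and linearly, while $\iota$ acts antilinearly. Multiplication by $\sqrt{-1}$ therefore interchanges the two eigenspaces of $\iota$, and $\T(N)$ acts faithfully on each of $H^+$ and $H^-$.

Fix a sign. Then $M:=\Hom(H^\pm,\Z_\ell)$ is a faithful $\T$-module. It is the Pontryagin dual of $J[\ell^\infty]^\pm=H^\pm\otimes\Q_\ell/\Z_\ell$, so $M/\cI M$ is dual to $W^\pm$.

Recall that the Fitting ideal of a module with a finite presentation on $d$ generators is generated by the $d\times d$ minors of the matrix of relations, and is independent of the presentation \cite[Appendix]{MW84}. For $M$ these minors are zero, since they kill $M$ by Cramer's rule. Reducing the presentation modulo $\cI$, we find that the Fitting ideal of $M/\cI M$ over $\zmod m$ is zero. On the other hand, a decomposition into cyclic groups gives a diagonal presentation, which shows that this ideal is generated by $\#(M/\cI M)=\#W^\pm$.
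\end{proof}

\begin{lemma}\label{lem:eisenstein}
The integer $m$ is divisible by $n$.
\end{lemma}
\begin{proof}
With $q=e^{2\pi iz}$ and $y=\operatorname{Im}z$, the function
\[
E_2^*(z):=\frac1{8\pi y}-\frac1{24}+\sum_{k\geq1}\Bigl(\sum_{d\mid k}d\Bigr)q^k
\]
transforms with weight $2$ under $\SL_2(\Z)$. Write $(V_df)(z):=f(dz)$, and put
\[
E:=\Bigl(\prod_{p\mid N}P_p(V_p)\Bigr)E_2^*,\qquad\text{where}\quad P_p(x):=\frac{(1-x)(1-px)}{1-\e(p)x}\in\Z[x].
\]
Only operators $V_d$ with $d\mid N$ occur here, and the factor $1-r_1V_{r_1}$ kills $1/y$. So $E$ is a holomorphic modular form of weight $2$ on $\Gamma_0(N)$, with coefficients in $\Z_{(\ell)}$. Its coefficients $a_k$ for $k\geq1$ are multiplicative, with $a_1=1$ and
\begin{equation}\label{eq:euler}
\sum_{\nu\geq0}a_{p^\nu}x^\nu=\begin{cases}(1-\e(p)x)^{-1}&\text{if }p\mid N,\\(1-\e(p)x+px^2)^{-1}&\text{if }p\nmid N.\end{cases}
\end{equation}

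We compute its constant terms. Let $\gamma\in\SL_2(\Z)$ have lower left entry $c$, and let $g:=\gcd(c,d)$. Then $\mat d001\gamma\in\SL_2(\Z)\mat g*0{d/g}$, so $(V_dE_2^*)|_2\gamma$ tends to $-\frac1{24}(g/d)^2$ as $y\to\infty$. Since $g/d$ is multiplicative in $d$, the constant term of $E|_2\gamma$ is $-\frac1{24}\prod_{p\mid N}\kappa_p$, where $\kappa_p$ is obtained from $P_p$ on replacing each $x^\nu$ by $\gcd(c,p^\nu)^2/p^{2\nu}$. The values of $\kappa_p$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|ccc}
p&P_p(x)&p\nmid c&p\mid c,\ p^2\nmid c&p^2\mid c\\\hline
p_i&1-px&(p-1)/p&1-p&1-p\\
q_j&1-x&(p^2-1)/p^2&0&0\\
r_k&1-(p+1)x+px^2&(p-1)(p^2-1)/p^3&(1-p^2)/p&0
\end{array}
\]
In every case $\kappa_p\in n_p\Z_{(\ell)}$. Hence all the constant terms of $E$ lie in $n\Z_{(\ell)}$.

Now $E\,dq/q$ is a section of $\Omega^1(C)$ over $X_{\Z_{(\ell)}}$. Its residue at a cusp is the constant term there multiplied by the width. As $C$ is \'etale over $\Z_{(\ell)}$, the residue is divisible by $n$ as a function on $C$. So the reduction $\omega$ of $E\,dq/q$ modulo $n$ has no poles, that is, $\omega\in S(\zmod n)$. By \eqref{eq:hecke} and \eqref{eq:euler}, $\cI$ kills $\omega$. Since $m\in\cI\T$, we have $m\omega=0$, and $a_1(\omega)=1$ gives $n\mid m$.
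\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:ideal}}
Lemma~\ref{lem:eisenstein}, Lemma~\ref{lem:fitting}, Proposition~\ref{prop:embedding} and Lemma~\ref{lem:cyclic} give, in this order,
\[
n\ \leq\ m\ \leq\ \#W^-\ \leq\ \prod_{p\mid N}\#W^+[n_p]\ \leq\ \prod_{p\mid N}n_p\ =\ n.
\]
So equality holds throughout. In particular $m=n$, each $W^+[n_p]$ is cyclic of order $n_p$, and the injection of Proposition~\ref{prop:embedding} is bijective. The group $W^+$ is cyclic, is killed by $m$, and has order divisible by $m$. Therefore
\[
W^+\simeq\zmod n\qquad\text{and}\qquad W^-\simeq\bigoplus_{p\mid N}\zmod{n_p},
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:conj}}
Exactly $s_0+t+u_1$ of the numbers $n_p$ exceed $1$. Since $\fm=(\ell,\cI)$, Theorem~\ref{thm:ideal} gives $\T(N)/\fm\simeq\Z/(\ell,n)$. So $\fm$ is maximal if and only if $n>1$, that is, if and only if $s_0+t+u_1\geq1$. In that case $W$ is a direct sum of $1+s_0+t+u_1$ non-trivial cyclic $\ell$-groups, and this number is the dimension of $J[\fm]=W[\ell]$. The corollary is the case $s=0$ and $t=u=u_1=1$. \qed

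\begin{remark}
The hypothesis $u\geq1$ was used twice: in Lemma~\ref{lem:nomu}, and to see that $E$ is holomorphic. In both places a prime $p_i\not\equiv1\pmod\ell$ can take the place of $r_1$. So the same proof gives the formula of Ribet and Yoo at squarefree level when $s_0\neq s$ (see \cite[Th.~1.1(5)]{Yoo19}).
\end{remark}

\end{document}
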